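\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Parity Argument for Containment in\\ Unambiguous Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A register automaton reads words over an infinite domain and can remember finitely
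many data values. Czerwi\'nski, Mottet and Quaas proved that, over $(\N;=)$,
containment of a register automaton in an unambiguous one is decidable in ExpSpace,
and in PSpace for a bounded number of registers. We give a short elementary proof.
A parity argument shows that if containment fails for automata with $m$ and $k$
registers, then it fails on a word with at most $2(m+k)+1$ distinct data. So it is
enough to restrict both automata to that many data and apply the classical test for
unambiguous finite automata. The proof yields more than the original theorem: the
problem is PSpace-complete, and in PTime for a bounded number of registers. The same
bounds follow over $(\Q;<,=)$, and for automata with guessing over $(\N;=)$.
\end{abstract}

\section{Introduction}

An automaton is \emph{unambiguous} if no word has two accepting runs. For such an
automaton, counting accepted words is the same as counting runs. This is why
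universality and containment, which are PSpace-complete for nondeterministic finite
automata, can be solved in PTime~\cite{SH} and even in NC$^2$~\cite{Tzeng} for
unambiguous ones. Colcombet's survey~\cite{Colcombet} describes the effect of
unambiguity on many other models.

The effect is especially large for \emph{register automata} (RA)~\cite{KF}, whose
universality problem is undecidable in general~\cite{NSV}. Mottet and Quaas~\cite{MQ}
showed that containment of an RA in an unambiguous RA (URA) over $(\N;=)$ is in
2-ExpSpace. Barloy and Clemente~\cite{BC} obtained 2-ExpTime by means of
bidimensional linear recurrences. The main theorem of Czerwi\'nski, Mottet and
Quaas~\cite[Theorem~1]{CMQ} gives ExpSpace, and PSpace if both automata have a
bounded number of registers. Their proof reduces containment to universality,
normalises the automaton, and bounds the sets of states that a universal URA can
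reach by a sunflower-type argument.

Independently, Boja\'nczyk, Klin and Moerman, later joined by Fijalkow~\cite{BFKM},
decided equivalence of weighted and of unambiguous register automata in ExpTime, and
in PTime for a bounded number of registers. Their result for unambiguous automata
allows both order and guessing. It rests on a bound on the length of chains of
equivariant subspaces in certain infinite-dimensional vector spaces. Yang,
Boja\'nczyk and Klin~\cite{YBK} recently found a simpler proof that such chains are
bounded, for $(\N;=)$ and fields of characteristic zero.

\paragraph*{Our contribution}
We show that the problem can be moved to a small finite alphabet directly, by
swapping data in a counterexample. No normal form, sets of reachable states or chains
of subspaces are involved. The result contains the main theorem of~\cite{CMQ}.

\begin{theorem}\label{thm:main}
Given an RA $\A$ and a URA $\B$ over $(\N;=)$, one can decide
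$L(\A)\subseteq L(\B)$ in PSpace, and in PTime if the numbers of registers of $\A$
and $\B$ are bounded.
\end{theorem}

To our knowledge, the PSpace bound for an unbounded number of registers is new. It is
optimal, because emptiness of RA is already PSpace-hard~\cite{DL}. The proof of
Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:ura}. The last two
sections reuse it to strengthen the other two theorems of~\cite{CMQ}, in which $\B$
has a single register.

\begin{theorem}\label{thm:order}
The bounds of Theorem~\ref{thm:main} also hold for an RA $\A$ and a URA $\B$ over
$(\Q;<,=)$.
\end{theorem}

\begin{theorem}\label{thm:guess}
Over $(\N;=)$, the bounds of Theorem~\ref{thm:main} also hold if $\A$ and $\B$ may
guess register values.
\end{theorem}

Several ingredients come from earlier work. That $k$ registers must miss one of $k+1$
disjoint sets of data is the key observation of~\cite{CMQ}. Our parity count over all
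combinations of disjoint swaps is a relative, modulo~$2$, of the alternating sums
called \emph{cogs} in~\cite{BFKM}. That paper also ends by restricting the automata
to finitely many data; there the number of data is exponential in the number of
registers and depends on the number of locations. Rewriting a lexicographically
extremal word is a familiar device, for instance in the theory of polynomial
identities. What we add is the exchange lemma (Lemma~\ref{lem:exchange}) and a choice
of swaps for which every exchange makes progress.

\section{Preliminaries}

We use the model of~\cite{CMQ}, which goes back to~\cite{KF,KZ}. For integers $a,b$
we write $[a,b]$ for $\{a,\dots,b\}$. Let $\Sigma$ be a finite alphabet and let $\D$
be the domain of $(\N;=)$ or of $(\Q;<,=)$. A \emph{data word} is an element of
$(\Sigma\times\D)^*$. Let $\D_\bot=\D\cup\{\bot\}$, where $\bot$ is distinct from,
and incomparable with, all data. By $\data(x)$ we denote the set of elements of $\D$
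that occur in a word, tuple or state~$x$.

A \emph{register automaton with guessing} (GRA) consists of a list of registers
$r_1,\dots,r_k$, a finite set of locations, of which one is initial and some are
accepting, and a finite set of edges $(\ell,\sigma,\phi,\ell')$. Here $\ell,\ell'$
are locations, $\sigma\in\Sigma$, and $\phi$ is a Boolean combination of comparisons,
in the relations of the structure, between the current register values $r_i$, the
input datum $\#$ and the next register values $\dot r_i$. A \emph{state}
$\ell(\vect x)$ is a location together with a valuation $\vect x\in\D_\bot^k$. There
is a \emph{transition} $\ell(\vect x)\xrightarrow{\sigma,d}\ell'(\vect x')$ if
$(\vect x,d,\vect x')$ satisfies $\phi$ for some edge $(\ell,\sigma,\phi,\ell')$.

A \emph{run} is a sequence of consecutive transitions that starts in the initial
location with $\bot$ in all registers. It is \emph{accepting} if it ends in an
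accepting location. The language $L(\A)$ of a GRA $\A$ consists of the data words
that label accepting runs. A GRA is an RA if every edge requires $\dot r_i=r_i$ or
requires $\dot r_i=\#$, for each $i$. Along a run of an RA, the registers therefore
hold only $\bot$ and data that have already been read. Unambiguous RA and GRA are
called URA and GURA.

Throughout, $\A$ is a GRA with $m$ registers, $\B$ is a GURA with $k$ registers, and
\[ h := m+k+1. \]
A \emph{counterexample} is a word in $L(\A)\setminus L(\B)$. Universality of $\B$ is
the special case in which $m=0$ and $\A$ accepts every word.

\section{Basic Notions for Deciding Containment}

We need two standard facts. The first concerns \emph{automorphisms}, that is,
permutations of $\N$ or increasing bijections of $\Q$. They fix $\bot$ by convention,
and act on words and states by renaming data.

\begin{proposition}\label{prop:rename}
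Suppose that an accepting run of a GRA on $uv$ is in state $q$ after $u$, and that
$\pi$ is an automorphism with $\pi(q)=q$. Then some accepting run on $u\,\pi(v)$ is
in state $q$ after $u$. In particular, taking $u$ empty, the language of a GRA is
closed under automorphisms.
\end{proposition}
\begin{proof}
Since $\pi$ preserves all comparisons, it maps transitions to transitions. Apply it
to the part of the run that reads $v$.
\end{proof}

The second fact is the counting test for finite automata, in essence due to Stearns
and Hunt~\cite{SH} and Tzeng~\cite{Tzeng}. We recall its proof.

\begin{proposition}\label{prop:finite}
Given a nondeterministic finite automaton $\F$ and an unambiguous finite automaton
$\G$, of total size $N$, one can decide $L(\F)\subseteq L(\G)$ in time polynomial in
$N$. One can also decide it in space $O(\log^2N)$.
\end{proposition}
\begin{proof}
Let $c_n$ be the number of accepting runs of length $n$ in $\F$, minus the
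corresponding number for the product $\F\times\G$. As $\G$ is unambiguous, $c_n$
counts the accepting runs of $\F$ on words of length $n$ outside $L(\G)$. So
containment holds if, and only if, all $c_n$ are zero. We have
$c_n=\alpha M^n\beta$, where the $s\times s$ matrix $M$ counts the transitions
between states of the disjoint union of $\F$ and $\F\times\G$, and $\alpha,\beta$ are
vectors over $\{0,1,-1\}$. By the Cayley--Hamilton theorem it suffices to test
$c_0,\dots,c_{s-1}$, which takes polynomial time. The space bound holds because the
powers $M^n$, $n\le s$, of an integer $s\times s$ matrix are computable in
logspace-uniform NC$^2$~\cite{Cook}, and hence in space $O(\log^2N)$~\cite{Borodin}.
\end{proof}

\section{The Containment Problem for URA over $(\N;=)$}\label{sec:ura}

Theorem~\ref{thm:main} is a consequence of the following lemma.

\begin{lemma}\label{lem:few}
Over $(\N;=)$, if there is a counterexample, then there is one with fewer than $2h$
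distinct data.
\end{lemma}

For instance, a URA with $k$ registers is universal as soon as it accepts all words
over $2k+1$ fixed data. This is optimal up to a factor of two, because a
deterministic RA with $k$ registers can accept exactly the words with at most $k$
distinct data. We first explain how the lemma gives the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=[1,2h-1]$. Restrict $\A$ and $\B$ to the letters in $\Sigma\times D$ and to
the states with register values in $D\cup\{\bot\}$. This gives finite automata $\F$
and $\G$. On words over $\Sigma\times D$ they have the same runs as $\A$ and $\B$,
which do not guess. In particular, $\G$ is unambiguous. By Lemma~\ref{lem:few} and
closure under renaming, $L(\A)\subseteq L(\B)$ if, and only if,
$L(\F)\subseteq L(\G)$.

There are at most $(2h)^h$ states per location. Hence Proposition~\ref{prop:finite}
decides containment in exponential time, and in polynomial time if $h$ is bounded.
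(This already implies \cite[Theorem~1]{CMQ}.) Moreover, $\F$ and $\G$ can be printed
using polynomial working space, by enumerating all candidate transitions and
evaluating the constraints. Run the $O(\log^2N)$-space algorithm, recomputing each
bit of $\F$ and $\G$ when it is needed. Since $N$ is at most exponential, this takes
polynomial space.
\end{proof}

It remains to prove Lemma~\ref{lem:few}. The idea is visible with one register.

\begin{example}
Let $\Sigma$ be a singleton, and let a URA with one register reject
$1\cdot2\cdot3\cdot4$. Applying the transpositions $(2\;3)$ and $(1\;4)$ to the
second half of this word, in all combinations, gives
\[
1\cdot2\cdot3\cdot4,\qquad 1\cdot2\cdot2\cdot4,\qquad
1\cdot2\cdot3\cdot1,\qquad 1\cdot2\cdot2\cdot1 .
\]
Halfway through an accepting run on one of these words, the register content is fixed
by at least one of the two transpositions. Applying the first such transposition to
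the rest of the run gives an accepting run on another of the four words. Thus the
accepting runs come in pairs, and by unambiguity so do the accepted words. As the
first word is rejected, so is one of the other three, and these have fewer distinct
data.
\end{example}

The general statement holds over both structures. Call automorphisms
$\tau_1,\dots,\tau_h$ \emph{disjoint} if no datum is moved by two of them. Disjoint
automorphisms commute, and for $I\subseteq[1,h]$ we write $\tau_I$ for the product of
the $\tau_i$ with $i\in I$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $uv$ be a counterexample and let $\tau_1,\dots,\tau_h$ be disjoint automorphisms.
Then $u\,\tau_I(v)$ is a counterexample for some nonempty $I\subseteq[1,h]$.
\end{lemma}
\begin{proof}
Write $w_I=u\,\tau_I(v)$. Fix an accepting run of $\A$ on $uv$, and let $J$ be the
set of all $i$ such that $\tau_i$ fixes the state of this run after $u$. That state
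holds at most $m$ data, so $|J|\ge k+1$. By Proposition~\ref{prop:rename},
$w_I\in L(\A)$ for all $I\subseteq J$.

We claim that the family $\mathcal I=\{I\subseteq J\mid w_I\in L(\B)\}$ has even
size. For $I\in\mathcal I$, let $q_I$ be the state after $u$ in the unique accepting
run of $\B$ on $w_I$. It holds at most $k$ data, so there is a least $i\in J$ with
$\tau_i(q_I)=q_I$. Let $I'$ be the symmetric difference of $I$ and $\{i\}$, so that
$\tau_{I'}=\tau_i^{\pm1}\tau_I$. By Proposition~\ref{prop:rename}, some accepting run
of $\B$ on $w_{I'}$ is in state $q_I$ after $u$. Thus $I'\in\mathcal I$, and
$q_{I'}=q_I$ by unambiguity. As $i$ depends only on this state, $(I')'=I$. So the map
$I\mapsto I'$ splits $\mathcal I$ into pairs, as claimed.

The number of subsets of $J$ is also even, and $\emptyset\notin\mathcal I$. Hence
some nonempty $I\subseteq J$ is not in $\mathcal I$, and $w_I$ is a counterexample.
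\end{proof}

We have no control over $I$, so we need swaps that improve the word in every
combination. We choose them so that the first datum to change is always replaced by
one that was read more recently.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The \emph{profile} of a word with data $d_1,\dots,d_n$ is the sequence of length $n$
whose $t$-th entry is the greatest $s<t$ with $d_s=d_t$, or $0$ if there is no such
$s$. Fix a length for which a counterexample exists. There are finitely many profiles
of that length, so we can choose a counterexample $w$ of that length with
lexicographically greatest profile. Suppose that $w$ has at least $2h$ distinct data.

Let $[s_h,t_h]$ be a shortest interval of positions that carries at least $2h$
distinct data. For $i=h-1,\dots,1$, let $[s_i,t_i]$ be a shortest subinterval of
$[s_{i+1}+1,\,t_{i+1}-1]$ that carries at least $2i$ distinct data. It exists because
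deleting two positions deletes at most two data. Then
\[ s_h<\dots<s_1<t_1<\dots<t_h . \]
Let $a_i$ and $b_i$ be the data at positions $s_i$ and $t_i$. By minimality of the
intervals,
\begin{equation}\label{eq:once}
\text{each of $a_i$ and $b_i$ occurs exactly once in $[s_i,t_i]$.}
\end{equation}
As the intervals are nested, these $2h$ data are distinct, and the transpositions
$\tau_i=(a_i\;b_i)$ are disjoint. Write $w=uv$ with $|u|=s_1$.
Lemma~\ref{lem:exchange} gives a counterexample $w'=u\,\tau_I(v)$ with
$I\ne\emptyset$. Let $i=\min I$.

For every $j\in I$, the positions strictly between $s_1$ and $t_i$ lie strictly
between $s_j$ and $t_j$, so by~\eqref{eq:once} they carry neither $a_j$ nor $b_j$.
Hence $w$ and $w'$ agree before position $t_i$, and so do their profiles. At position
$t_i$, the word $w$ carries $b_i$ and $w'$ carries $a_i$. By~\eqref{eq:once}, the
$t_i$-th entry of the profile is less than $s_i$ for $w$ and equal to $s_i$ for $w'$.
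So $w'$ has a greater profile than $w$, a contradiction.
\end{proof}

\section{Containment for URA over $(\Q;<,=)$}

Lemma~\ref{lem:few} fails in the presence of order: for every $n$, some deterministic
RA with one register rejects exactly the strictly increasing words of length $n$. To
prove Theorem~\ref{thm:order}, we bound instead the number of places at which the
data of a suffix fall among those of the preceding prefix. Let $\lfloor b\rfloor_u$
be the greatest $a\in\data(u)$ with $a\le b$, if there is one. The \emph{anchors} of
a factorisation $w=uv$ are the data $\lfloor b\rfloor_u$ with $b\in\data(v)$. Call
$w$ \emph{narrow} if each of its factorisations has fewer than $h$ anchors.

\begin{lemma}\label{lem:narrow}
Over $(\Q;<,=)$, if there is a counterexample, then there is a narrow one.
\end{lemma}
\begin{proof}
Among the counterexamples of some fixed length $n$, choose $w$ whose data
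$d_1,\dots,d_n$ minimise $\sum_{s<t}\sgn(d_t-d_s)$. Suppose that $w=uv$ has anchors
$a_1<\dots<a_h$, where $a_i=\lfloor b_i\rfloor_u$ and $b_i\in\data(v)$. Then
$a_1\le b_1<a_2\le b_2<\cdots$, so there are pairwise disjoint open intervals $U_i$
with $a_i,b_i\in U_i$. Choose a piecewise linear automorphism $\tau_i$ that is the
identity outside $U_i$, moves no datum upwards, and satisfies $\tau_i(b_i)<a_i$.

Let $I\neq\emptyset$. Passing from $w$ to $u\,\tau_I(v)$ preserves the terms of the
sum in which $s$ and $t$ are both in $u$ or both in $v$, and it increases no other
term. For $i\in I$, it decreases the term given by an occurrence of $a_i$ in $u$ and
an occurrence of $b_i$ in $v$. So none of these words is a counterexample, contrary
to Lemma~\ref{lem:exchange}.
\end{proof}

Narrow words can be encoded over a finite alphabet, in the spirit of the symbolic
words used for session automata~\cite{BHLM}. We use $h$ \emph{pointers}
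$\vect p\in\Q_\bot^h$, all initially $\bot$. An \emph{instruction} is a triple
$(\sigma,P,j)$, where $\sigma\in\Sigma$, $j\in[1,h]$, and $P$ is one of the following
$2h+1$ \emph{placements} of a datum $d$ relative to a finite set
$X\supseteq\data(\vect p)$:
\begin{itemize}
\item \emph{bottom}: $d$ is less than all elements of $X$;
\item \emph{at $i$}, for $i\in[1,h]$: $d=p_i$;
\item \emph{above $i$}, for $i\in[1,h]$: $d>p_i$, and no $e\in X$ satisfies
$p_i<e\le d$.
\end{itemize}
If $p_i=\bot$, the last two are read as \emph{bottom}. To execute $(\sigma,P,j)$
after a word $u$ has been produced, choose $d$ satisfying $P$ relative to $\data(u)$,
append $(\sigma,d)$ to $u$, and set $p_j:=d$. Every sequence of instructions can be
executed, since $\Q$ is dense and has no endpoints.

Every narrow word $w$ is produced by some execution. To see this, maintain the
invariant that, after the prefix $u$, each anchor of $w=uv$ is held by a pointer. The
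next datum $d$ is then at or above a pointer holding $\lfloor d\rfloor_u$, or at the
bottom if $\lfloor d\rfloor_u$ is undefined. There are fewer than $h$ anchors, so
some pointer can be overwritten with $d$ without losing any of them. Each anchor of
the next factorisation is an old anchor or $d$, so the invariant is preserved.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The \emph{type} $\tp(\vect y)$ of a tuple over $\Q_\bot$ records which entries are
$\bot$ and how the others compare. Two tuples of the same type are related by an
automorphism. We define a finite automaton $\G$ that reads instructions. Its states
are the pairs $(\ell,\tp(\vect x,\vect p))$, where $\ell(\vect x)$ is a state of
$\B$. Such a pair is accepting if $\ell$ is accepting, and initial if $\ell$ is
initial and all entries are $\bot$. There is a transition
\[
(\ell,\tp(\vect x,\vect p))\xrightarrow{(\sigma,P,j)}
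(\ell',\tp(\vect x',\vect p[j:=d]))
\]
whenever $\ell(\vect x)\xrightarrow{\sigma,d}\ell'(\vect x')$ in $\B$ and $d$
satisfies $P$ relative to $\data(\vect x,\vect p)$. Define $\F$ from $\A$ in the same
way.

Fix an execution of an instruction sequence $z$, and let $w$ be the word it produces.
After a prefix $u$ of $w$, all data in registers and pointers belong to $\data(u)$.
So the next datum also satisfies its placement relative to $\data(\vect x,\vect p)$.
Taking types therefore maps runs of $\B$ on $w$ to runs of $\G$ on $z$. This map is
onto, since a run of $\G$ can be lifted one transition at a time. Indeed,
$\tp(\vect x,\vect p)$ and $P$ determine $\tp(\vect x,\vect p,d)$. Hence some
automorphism sends the tuple $(\vect x,\vect p,d)$ witnessing the next transition of
$\G$ to the actual registers, pointers and input datum, and it sends the witnessing
transition of $\B$ to the required lift.

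It follows that $\G$ is unambiguous and accepts $z$ exactly when $\B$ accepts $w$.
Likewise, $\F$ accepts $z$ exactly when $\A$ accepts $w$. By Lemma~\ref{lem:narrow},
$L(\A)\subseteq L(\B)$ if, and only if, $L(\F)\subseteq L(\G)$. A witness for a
transition involves at most $2h$ data, which may be taken from $[1,2h]$. So $\F$ and
$\G$ have $h^{O(h)}$ states per location and can be printed in polynomial working
space, and in polynomial time if $h$ is bounded. We conclude with
Proposition~\ref{prop:finite}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Containment for GURA over $(\N;=)$}

Lemmas~\ref{lem:few} and~\ref{lem:exchange} were proved for automata with guessing.
The only new point is that a run on a word with data in $D=[1,2h-1]$ may now store
data outside $D$. A few spare values take care of this. Let $E=[1,4h]$.

\begin{proposition}\label{prop:spare}
If a GRA over $(\N;=)$ with at most $h$ registers accepts a word $w$ with
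$\data(w)\subseteq D$, then it has an accepting run on $w$ whose states hold only
data from $E$.
\end{proposition}
\begin{proof}
Let $q_0,\dots,q_n$ be the states of an accepting run on $w$. We construct
permutations $\pi_0,\dots,\pi_n$ of $\N$ that fix $D$ pointwise and satisfy
$\data(\pi_t(q_t))\subseteq E$. Let $\pi_0$ be the identity. For $t\ge1$, the
permutation $\pi_{t-1}$ maps $X=D\cup\data(q_{t-1})$ injectively into $E$. Since
$|X\cup\data(q_t)|\le4h$, its restriction to $X$ extends to an injection of
$X\cup\data(q_t)$ into $E$, and then to a permutation $\pi_t$ of $\N$. Applying
$\pi_t$ to the $t$-th transition gives a transition from $\pi_{t-1}(q_{t-1})$ to
$\pi_t(q_t)$ with the same label. These transitions form the required run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guess}]
Let $\F$ and $\G$ be the restrictions of $\A$ and $\B$ to letters in
$\Sigma\times D$ and register values in $E\cup\{\bot\}$. Every run of $\G$ is a run
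of $\B$, so $\G$ is unambiguous. By Proposition~\ref{prop:spare}, $\F$ and $\G$
accept the same words over $\Sigma\times D$ as $\A$ and $\B$, respectively. They have
at most $(4h+1)^h$ states per location, and the rest of the proof of
Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
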